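# Automorphism groups that are not topologically generated by algebraic groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero, and let $X$ be an affine variety over $k$. The group $\operatorname{Aut}(X)$ is an ind-group. Write $\operatorname{Aut}_{\rm alg}(X)$ for the subgroup generated by all its algebraic subgroups, and $\operatorname{AAut}(X)$ for the subgroup generated by the connected ones. We study how much of the neutral component $\operatorname{Aut}^\circ(X)$ these subgroups account for.

Perepechko [10] recently proved that $\operatorname{AAut}(X)=\operatorname{Aut}^\circ(X)$ whenever the $\mathbb G_a$-actions on $X$ commute with one another. This settled a conjecture arising from [8]. In the other direction, for uncountable $k$, Blanc and Dubouloz [3] found surfaces for which $\operatorname{Aut}(X)/\operatorname{Aut}_{\rm alg}(X)$ contains a free group of uncountable rank, so that equality fails. Their theorem concerns abstract groups and does not control the closure of $\operatorname{AAut}(X)$. The following question remains:

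$$\text{Is }\operatorname{AAut}(X)\text{ always dense in }\operatorname{Aut}^\circ(X)\,?$$

We show that the answer is no, and that every connected commutative algebraic group $H$ occurs as an obstruction. Our first theorem (4.1) gives a smooth affine fourfold $X$ and a continuous homomorphism
$$\Phi:\operatorname{Aut}(X)\longrightarrow H$$
which maps $\operatorname{Aut}^\circ(X)$ onto $H$ and kills every algebraic subgroup. For example, $\operatorname{Aut}^\circ(X)$ can map onto $\mathbb G_a$ or $\mathbb G_m$ while none of its one-parameter subgroups does. We deduce (4.2) that density fails in every dimension at least four, and that in dimension five the closure of $\operatorname{AAut}(X)$ can have infinite codimension. We do not decide the question in dimensions two and three.

These fourfolds are fibered over a surface on which automorphisms act trivially. Our second theorem (5.1) shows that no such fibration is needed. For every abelian variety $H$ there is a smooth hypersurface $X$ of the form $xy=b(z_1,\dots,z_m)$ such that $\operatorname{Aut}^\circ(X)$ maps continuously onto $H$, killing $\operatorname{AAut}(X)$. On these hypersurfaces the group generated by the $\mathbb G_a$-actions is infinitely transitive [7], [1].

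The method also bears on Shafarevich's assertion [14] that a closed subgroup of a connected ind-group with the same Lie algebra is the whole group. Furter and Kraft [5] disproved this using the Shestakov–Umirbaev theorem on wild automorphisms. We give elementary counterexamples (2.6) in which the subgroup is normal and the quotient is any prescribed $H$.

Here is an outline of the proof of the first theorem. By a theorem of Rosenlicht, $H$ is a quotient of $\operatorname{Pic}(k+fA)$, where $A$ is the coordinate ring of a smooth curve and $f\in A$. An invertible matrix over $A((u))$ which is congruent to $1$ modulo $f$ determines a class in this Picard group. The class vanishes if the matrix is the value at $\tau=f$ of an invertible polynomial matrix $M(\tau)$ with $M(0)=1$. We build $X$ so that all its automorphisms are polynomial maps congruent to the identity modulo $f$, and we let $\Phi(g)$ be the class of the Jacobian matrix of $g$ at the origin. The vanishing statement makes $\Phi$ a homomorphism, and it also shows that $\Phi$ kills unipotent elements.

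The ingredients are classical. The class of a matrix comes from Bass's boundary map [2, Ch. XII], and $X$ is an affine modification in the sense of [7]. Testing automorphisms by their Jacobian matrices modulo elementary matrices is an old idea; see for example [17].

**Conventions.**

(a) Varieties are integral, and tensor products are over $k$ unless indicated. The letter $H$ denotes a nonzero connected commutative algebraic group, written additively. It need not be affine.

(b) For ind-groups we follow [5]. A subset is closed if it meets each term of the filtration in a closed set. A morphism from a variety $T$ to $\operatorname{Aut}(X)$ is the same as an automorphism of $T\times X$ over $T$ [5, 5.1.1]. Each element of $\operatorname{Aut}^\circ(X)$ is joined to $1$ by a morphism from a smooth affine curve [5, 2.2.1, 2.2.3]. An *algebraic subgroup* of $\operatorname{Aut}(X)$ is the image of an affine algebraic group acting on $X$.

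(c) A homomorphism $\Phi$ from an ind-group $G$ to $H$ is *regular* if $\Phi\circ\gamma$ is a morphism for every morphism $\gamma:T\to G$ with $T$ a smooth affine variety. By resolution of singularities, each term of the filtration of $G$ is the image of a proper morphism from a finite disjoint union of smooth varieties. Hence a regular homomorphism is continuous, and its kernel is closed.

## 2. Line bundles attached to matrices

We first recall the determinant of the boundary map, in the form we need.

**Lemma 2.1.** *For each commutative $k$-algebra $S$ there is a homomorphism*
$$\lambda_S:GL_2(S((u)))\longrightarrow\operatorname{Pic}(S),$$
*natural in $S$, such that $\lambda_S(ue+1-e)=[eS^2]$ for every idempotent $e\in M_2(S)$ of rank one.*

*Proof.* Put $V=S((u))^2$ and $\Lambda=S[[u]]^2$. Call the submodules $g\Lambda$, for $g\in GL_2(S((u)))$, *lattices*. The quotient of $V$ by a lattice is a free $S$-module. So if $\Lambda_2\subset\Lambda_1$ are lattices, the sequence
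$$0\to\Lambda_1/\Lambda_2\to V/\Lambda_2\to V/\Lambda_1\to0$$
splits, and $\Lambda_1/\Lambda_2$ is projective. It is finitely generated because $u^N\Lambda_1\subset\Lambda_2$ for large $N$.

For arbitrary lattices put
$$[\Lambda_1:\Lambda_2]=[\Lambda_1/\Lambda_3]-[\Lambda_2/\Lambda_3]\in K_0(S),$$
where $\Lambda_3$ is a lattice contained in both. This is independent of $\Lambda_3$. Define $\lambda_S(g)=\det[\Lambda:g\Lambda]$. Since $[g\Lambda:gh\Lambda]=[\Lambda:h\Lambda]$, this is a homomorphism. For $g=ue+1-e$ we have $\Lambda/g\Lambda\cong eS^2$.

The scalar matrix $u$ has trivial class, so it suffices to check naturality when $g$ has entries in $S[[u]]$. Choose $N$ so that $u^Ng^{-1}$ also has entries in $S[[u]]$. Then $\Lambda/g\Lambda$ is the cokernel of $g$ on $\Lambda/u^N\Lambda$, and this commutes with base change. ∎

Let $\overline C$ be a smooth projective curve with a point $\infty$. Put $C=\overline C\setminus\{\infty\}$ and $A=\mathcal O(C)$, so that $A^*=k^*$. For a nonzero $f\in A$, let $Z\subset C$ be its zero set, and put
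$$A'=k+fA,\qquad C'=\operatorname{Spec}A'.$$
The map $C\to C'$ is finite. It collapses $Z$ to a point and is an isomorphism elsewhere.

**Definition.** A *curve for $H$* consists of $(\overline C,\infty,f)$ and a morphism $\varphi:\overline C\setminus Z\to H$ with $\varphi(\infty)=0$, subject to two conditions.

- **(M)** If $h\in k(C)^*$ and $(h-1)/f$ is regular at every point of $Z$, then $\sum_{c\notin Z}\operatorname{ord}_c(h)\,\varphi(c)=0$.
- **(G)** For every nonempty open $T\subset C\setminus Z$, the differences $\varphi(t)-\varphi(t')$ with $t,t'\in T$ generate $H$.

**Lemma 2.2.** *There is a curve for $H$ such that $\overline C$ has genus at least two, $f$ is nonconstant, and no nontrivial automorphism of $C$ preserves $Z$. If $H$ is an abelian variety, there is also a curve for $H$ with $f=1$.*

*Proof.* Let $\omega_1,\dots,\omega_n$ be a basis of the invariant $1$-forms on $H$. They are closed, so they are the differentials of formal coordinates $z_1,\dots,z_n$ at $0$. There is a morphism from a smooth pointed curve to $H$ under which $z_i$ pulls back to $t^i$ modulo $t^{n+1}$, where $t$ is a local parameter. To get one, take an étale map from a neighborhood of $0$ to $\mathbb A^n$ and pull back a polynomial curve with the required jet.

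Choose a curve $\overline C$ of genus at least two dominating this curve, and let $\varphi:\overline C\dashrightarrow H$ be the resulting map. The forms $\varphi^*\omega_i$ are linearly independent, so the image of $\varphi$ lies in no coset of a proper closed subgroup. The differences in (G) form the image of an irreducible variety and include $0$, so they generate a closed subgroup. This proves (G).

By Rosenlicht's theorem [13, Ch. III, Theorem 1], there is an effective divisor $\mathfrak m$, supported where $\varphi$ is not defined, such that $\varphi$ sums to zero over $\operatorname{div}(h)$ whenever $h\equiv1\bmod\mathfrak m$. Choose $\infty$ outside $\mathfrak m$ and translate $\varphi$ so that $\varphi(\infty)=0$. Then (M) holds for every nonzero $f\in A$ whose divisor on $C$ is at least $\mathfrak m$. If $H$ is an abelian variety, we can take $\mathfrak m=0$ and $f=1$.

Finally, $\operatorname{Aut}(C)$ is finite. Choose a free orbit disjoint from $Z$, and multiply $f$ by a function vanishing at exactly one point of that orbit. No nontrivial automorphism preserves the new zero set. ∎

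**Lemma 2.3.** *Given a curve for $H$, there is a homomorphism $\varphi_*:\operatorname{Pic}(A')\to H$ with $\varphi_*\mathcal O(c)=\varphi(c)$ for $c\in C\setminus Z$. If $T$ is a smooth variety and $L$ is a line bundle on $C'\times T$, then $t\mapsto\varphi_*(L_t)$ is a morphism.*

*Proof.* The group $\operatorname{Pic}(A')$ consists of the divisors on $C\setminus Z$, modulo divisors of rational functions that are units at the image of $Z$. Up to a scalar, such a function satisfies the hypothesis of (M). Since $\varphi(\infty)=0$, this gives $\varphi_*$.

The second assertion is local on $T$. Let $o\in C'$ be the image of $Z$, or any point if $Z$ is empty. After shrinking $T$ around a given point, $L$ has a rational section which generates it near $\{o\}\times T$. Let $D_+-D_-$ be the closure in $\overline C\times T$ of the divisor of this section, with $D_\pm$ effective and without common components.

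The divisors $D_\pm$ miss the preimage of $\{o\}\times T$, so they contain no fiber. They are therefore finite and flat over $T$, and they define morphisms from $T$ to symmetric powers of $\overline C\setminus Z$. Summing $\varphi$ over $D_+$ and over $D_-$ gives two morphisms $T\to H$. Their difference is $t\mapsto\varphi_*(L_t)$. ∎

For the rest of this section, fix a curve for $H$ with $f$ nonconstant. Fix also a finite set $\Sigma\subset k$ containing $0$, and put
$$\Gamma=\mathbb A^1\setminus\Sigma,\qquad E=\mathcal O(\Gamma)\subset k((u)),\qquad R=A\otimes E.$$
Define a homomorphism
$$\mu=\varphi_*\circ\lambda_{A'}:GL_2(A'\otimes E)\longrightarrow H.$$
By (2.3) and the naturality of $\lambda$, the map $t\mapsto\mu(M_t)$ is a morphism whenever $T$ is smooth and affine and $M\in GL_2(\mathcal O(T)\otimes A'\otimes E)$. Since $A'\otimes E=E+fR$, the map $\mu$ is defined on every element of $GL_2(R)$ that is congruent to $1$ modulo $f$.

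The group $\operatorname{Pic}(A')$ need not be homotopy invariant. However, $\mu$ is invariant under homotopies whose length is a multiple of $f$:

**Proposition 2.4.** *Let $M(\tau)\in GL_2(R[\tau])$ satisfy $M(0)=1$. Then $\mu(M(f))=0$.*

*Proof.* Put $S=k+\tau A[\tau]$. Both $M$ and $M^{-1}$ are congruent to $1$ modulo $\tau$, so $M\in GL_2(S\otimes E)$. The substitution $\tau\mapsto f$ maps $S$ into $A'$. By naturality it suffices to show that $\operatorname{Pic}(S)=0$.

The ring $S$ is the fiber product of $k\to A$ and the surjection $A[\tau]\to A$. So there is an exact sequence [16, I.3.10]
$$A[\tau]^*\oplus k^*\to A^*\to\operatorname{Pic}(S)\to\operatorname{Pic}(A[\tau])\oplus\operatorname{Pic}(k)\to\operatorname{Pic}(A).$$
The first arrow is surjective. The last is bijective because $A$ is regular. Hence $\operatorname{Pic}(S)=0$. ∎

Next we produce nonzero values of $\mu$. By a *family* over a pointed smooth affine variety $(T,t_0)$ we mean a matrix $M\in SL_2(\mathcal O(T)\otimes A'[u,u^{-1}])$ such that $M_{t_0}=1$ and the entries of $M-1$ lie in $\mathcal O(T)\otimes fA[u,u^{-1}]$.

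**Lemma 2.5.**

(a) *There is a family over a smooth affine curve $T$ such that the elements $\mu(M_t)$ generate $H$.*

(b) *If $H=\mathbb G_a$, there is a family over $(\mathbb A^1,0)$ such that $t\mapsto\mu(M_t)$ is surjective.*

*Proof.* Suppose that $L$ is a line bundle on $C'\times T$ with $L\oplus L^{-1}$ free. Then $L$ is the image of an idempotent $e\in M_2(\mathcal O(T)\otimes A')$. Let $e_0\in M_2(\mathcal O(T))$ be its reduction modulo $fA$, and put
$$N=(ue+1-e)(ue_0+1-e_0)^{-1},\qquad M=N\,N_{t_0}^{-1}.$$
Then $M$ is a family, and (2.1) gives $\mu(M_t)=\varphi_*(L_t)-\varphi_*(L_{t_0})$.

**(a):** Take $T$ open in $C\setminus Z$ and $L=\mathcal O(\Delta)$, where $\Delta\subset C'\times T$ is the graph of the inclusion. Over the one-dimensional noetherian ring $A'\otimes k(T)$, projective modules are classified by rank and determinant [16, I.3.4]. Thus $L\oplus L^{-1}$ becomes free after shrinking $T$. Now $\mu(M_t)=\varphi(t)-\varphi(t_0)$, and (G) applies.

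**(b):** Here $\varphi$ is a nonconstant rational function, so it has a pole at some $c_0\in Z$. Choose $a\in A$ vanishing on $Z$, such that $\varphi\,da$ has a simple pole at $c_0$ and is regular at the other points of $Z$. Let $\rho\neq0$ be the residue at $c_0$.

The element $\theta=1+\tau a$ is a unit of $(A/fA)[\tau]$. By Milnor patching [16, I.2.7],
$$L=\{\,b\in A[\tau]: b\bmod f\in\theta\,k[\tau]\,\}$$
is an invertible $A'[\tau]$-module. The matrix $\operatorname{diag}(\theta,\theta^{-1})$ is a product of elementary matrices, so it lifts to $SL_2(A[\tau])$. Hence $L\oplus L^{-1}$ is free.

The section $1+\tau a$ generates $L$ along the image of $Z\times\mathbb A^1$. Applying the residue theorem to $\varphi\,d\log(1+ta)$, we get
$$\varphi_*(L_t)=\sum_{c\notin Z}\operatorname{ord}_c(1+ta)\,\varphi(c)=-\rho t.\qquad∎$$

**Corollary 2.6.** *Put $R_0=A'[u,u^{-1}]$, and let $G$ be the neutral component of the ind-group $SL_2(R_0)$. Then $G$ has a closed normal subgroup $G_0$ with $G/G_0\cong H$ and $\operatorname{Lie}G_0=\operatorname{Lie}G$.*

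*Proof.* The homomorphism $\mu:G\to H$ is regular, and it is surjective by (2.5a). Let $G_0$ be its kernel. Every elementary matrix lies in $G$ and is a commutator of $\operatorname{diag}(2,1/2)$ with another elementary matrix. So $G_0$ contains all elementary matrices and their conjugates. Hence $\operatorname{Lie}G_0$ contains
$$r\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad r\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad r\begin{pmatrix}-1&1\\-1&1\end{pmatrix}\qquad(r\in R_0).$$
These span $\mathfrak{sl}_2(R_0)$, which contains $\operatorname{Lie}G$. ∎

**Example 2.7.** Take $A=k[s]$, $f=s^2$ and $\varphi=1/s$. Then $R_0=k[s^2,s^3,u,u^{-1}]$ and $H=\mathbb G_a$.

## 3. A fourfold whose automorphisms satisfy a congruence

Fix a curve for $H$ as in the first assertion of (2.2). Choose $\Sigma$ so that $\Gamma$ has no nontrivial automorphism; a general set of four elements containing $0$ will do. Put $B=C\times\Gamma=\operatorname{Spec}R$.

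Inside $R[1/f][x_1,x_2]$, put
$$P=1-x_1x_2,\qquad \xi_i=x_i/f.$$
Let $S_1=\{0,1,3\}$, $S_2=\{0,1,2,4\}$ and $\Pi=S_1\times S_2\subset k^2$. Let $Q_i(\xi_i)=\prod_{a\in S_i}(\xi_i-a)$. Define
$$\mathcal A=R\big[\,x_i,\ P\xi_i,\ P^5Q_i(\xi_i)/f\ :\ i=1,2\,\big],\qquad X=\operatorname{Spec}\mathcal A.$$
Let $\pi:X\to B$ be the projection. We describe $X$ by means of the rings
$$\mathcal A_*=R[x_1,x_2,P/f],\qquad \mathcal A_p=R\big[(\xi_1-p_1)/f,\ (\xi_2-p_2)/f\big]\quad(p\in\Pi).$$

**Lemma 3.1.** *The variety $X$ is smooth of dimension four, and $\mathcal A=\mathcal A_*\cap\bigcap_p\mathcal A_p$. Let $b$ be a point of $B$, not necessarily closed. If $f(b)\ne0$, the fiber over $b$ is $\mathbb A^2$. If $f(b)=0$, it is the disjoint union of*
$$F_*=\{P=0\}\times\mathbb A^1\cong\mathbb G_m\times\mathbb A^1\qquad\text{and}\qquad F_p\cong\mathbb A^2\quad(p\in\Pi).$$
*The functions $(\xi_i-p_i)/f$ are regular on an open set of $X$ containing $F_p$.*

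*Proof.* We have $P\xi_i=(P/f)x_i$ and $P^5Q_i(\xi_i)/f=(P/f)^5f^4Q_i(x_i/f)$, so $\mathcal A\subset\mathcal A_*$. Since $\xi_i-p_i$ divides $Q_i(\xi_i)$, we also have $\mathcal A\subset\mathcal A_p$. Put
$$q_p=\frac{Q_1(\xi_1)Q_2(\xi_2)}{(\xi_1-p_1)(\xi_2-p_2)},\qquad s_p=P\cdot P^5q_p.$$
The polynomial $q_p$ has degree five, so $P^5q_p\in\mathcal A$. We claim that
$$\mathcal A[1/f]=\mathcal A_*[1/f],\qquad \mathcal A[1/x_i]=\mathcal A_*[1/x_i],\qquad \mathcal A[1/s_p]=\mathcal A_p[1/s_p].\tag{†}$$
The first equality is clear. The second follows from $P/f=P\xi_i/x_i$. For the third, inverting $s_p$ inverts $P$, so the ring contains $\xi_i$ and $Q_i(\xi_i)/f$. It also inverts the factors of $q_p$, so it contains $(\xi_i-p_i)/f$.

At a point of $X$ where $f=x_1=x_2=0$ we have $P=1$. There the $\xi_i$ are regular and $Q_i(\xi_i)=0$, so $\xi=p$ for some $p\in\Pi$, and $s_p\ne0$. Hence the open sets in (†) cover $X$. This gives the formula for $\mathcal A$.

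The hypersurface $fz=P$ in $B\times\mathbb A^3$ is smooth over $B$, because $f,x_1,x_2$ have no common zero on it. In particular it is flat over $B$, so it equals $\operatorname{Spec}\mathcal A_*$. Each $\operatorname{Spec}\mathcal A_p$ is isomorphic to $B\times\mathbb A^2$. Thus $X$ is smooth of relative dimension two over $B$.

Suppose $f(b)=0$. The fiber of $\operatorname{Spec}\mathcal A_*$ is $F_*$, and on it $x_1x_2=1$. The fiber of $\operatorname{Spec}\mathcal A_p$ is a plane $F_p$, on which $x=0$, $\xi=p$, and $s_p$ is a nonzero constant. The remaining assertions follow from (†). ∎

**Proposition 3.2.**

(a) *Every $g\in\operatorname{Aut}(X)$ acts trivially on $R$, preserves the subring $R[\xi_1,\xi_2]$ of $\mathcal A[1/f]$, and induces the identity on $R[\xi]/fR[\xi]$.*

(b) *If $M\in GL_2(R)$ is congruent to $1$ modulo $f$, then $\xi\mapsto M\xi$ defines an automorphism of $X$. A family over $T$ defines in this way a morphism $T\to\operatorname{Aut}(X)$.*

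*Proof.* **(a):** For $p\in\Pi$, let $\sigma_p:B\to X$ be the section given by $\mathcal A\subset\mathcal A_p\to R$, $\xi\mapsto p$. Its $x$-coordinate is $fp$.

*Step 1: $g$ acts trivially on $R$.* Every morphism $\mathbb A^1\to B$ is constant, so $\pi g$ is constant on the fibers of $\pi$ over $f\neq0$. Hence $\pi g=\bar g\pi$, where $\bar g=\pi g\sigma_0$. Applying this to $g^{-1}$ shows that $\bar g$ is an automorphism of $B$. It preserves $Z\times\Gamma$, the locus where the fibers are disconnected.

Since $A^*=k^*$, every morphism $C\to\Gamma$ is constant. So $\bar g$ induces an automorphism of $\Gamma$, which must be the identity. On each curve $C\times\{u\}$ it then induces an automorphism preserving $Z$, which is again the identity.

For the next two steps, fix $c\in Z$. Let $O$ be the local ring of $B$ at the generic point of $\{c\}\times\Gamma$. It is a discrete valuation ring. Denote its uniformizer by $\varpi$, its residue field by $\kappa$, and its fraction field by $K$. Since $R$ is normal, an element of $R[1/f]$ lies in $R$ if it lies in $O$ for every $c$.

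*Step 2: $g^*x_i\in R[x_1,x_2]$.* By symmetry we treat $i=1$. Suppose that $g^*x_1=\varpi^{-m}\psi$, where $m>0$ and $\psi\in O[x]$ has nonzero reduction $\bar\psi\in\kappa[x]$. Since $g^*x_1\in\mathcal A$, the function $\psi$ vanishes on the component $F_*$ of the fiber over $\kappa$. Hence $P$ divides $\bar\psi$.

The derivation $g^*\circ(\partial/\partial x_2)\circ(g^*)^{-1}$ of $K[x]$ is nonzero and locally nilpotent, and it kills $\psi$. Multiply it by a power of $\varpi$ so that it preserves $O[x]$ and has nonzero reduction $\bar D$. Then $\bar D$ is a locally nilpotent $\kappa$-derivation of $\kappa[x]$ which kills $\bar\psi$.

The kernel of a locally nilpotent derivation contains every factor of each of its nonzero elements [4, Principle 1]. So $\bar D$ kills $P$, hence $x_1x_2$, hence both $x_1$ and $x_2$. This contradicts $\bar D\neq0$.

*Step 3: the congruence.* By Step 2 we may regard $g$ as a polynomial map in $x$ with coefficients in $R$. Let $J$ be its Jacobian matrix at $x=0$. The automorphism $g$ permutes the components of the fiber over $\kappa$. Since $F_*\not\cong\mathbb A^2$, we have $g(F_p)=F_{\rho(p)}$ for a permutation $\rho$ of $\Pi$.

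The section $g\sigma_p$ sends the closed point of $\operatorname{Spec}O$ into $F_{\rho(p)}$. The functions $(x-f\rho(p))/f^2$ are regular near that component. Combining this with Taylor's formula, we get
$$g(0)+fJp\ \equiv\ g(fp)\ \equiv\ f\rho(p)\pmod{f^2O}\qquad(p\in\Pi).\tag{‡}$$
Taking $p=(0,0),(1,0),(0,1)$ shows that $g(0)\in fO^2$, and that the affine map $\xi\mapsto g(0)/f+J\xi$ is congruent modulo $fO$ to an affine map $\alpha$ with coefficients in $k$. By (‡), $\alpha$ permutes $\Pi$. In particular it is invertible.

We claim that $\alpha$ is the identity. The only lines containing four points of $\Pi$ are the lines $\xi_1=a$ with $a\in S_1$. So $\alpha$ permutes these lines and induces an affine symmetry of $S_1$. A nontrivial affine symmetry of a finite set of at least two rational numbers is the reflection exchanging its least and greatest elements. Neither $S_1$ nor $S_2$ is preserved by this reflection. So $\alpha$ preserves each of the three lines, and then fixes each pointwise. This proves the claim.

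Letting $c$ vary, we obtain $g(0)\equiv0\bmod f^2R$ and $J\equiv1\bmod fR$. Therefore
$$g^*\xi=g(f\xi)/f\equiv\xi\pmod{fR[\xi]}.$$
The same holds for $g^{-1}$, and (a) follows.

**(b):** Write $M=1+fM'$. The substitution preserves $\mathcal A_*$, because $P(Mx)\equiv P(x)\bmod fR[x]$. It preserves $\mathcal A_p$, because $(M\xi-p)/f=(\xi-p)/f+M'\xi$. By (3.1) it preserves $\mathcal A$, and so does its inverse. The same computation applies after tensoring with $\mathcal O(T)$. ∎

## 4. Commutative quotients of automorphism groups

**Theorem 4.1.** *Let $H$ be a connected commutative algebraic group. There exist a smooth affine variety $X$ of dimension four and a regular homomorphism $\Phi:\operatorname{Aut}(X)\to H$ with the following properties.*

(a) *$\Phi$ maps $\operatorname{Aut}^\circ(X)$ onto $H$.*

(b) *$\Phi$ vanishes on every algebraic subgroup of $\operatorname{Aut}(X)$, and hence on the closure of $\operatorname{Aut}_{\rm alg}(X)$.*

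**Corollary 4.2.**

(a) *For every $d\ge4$ there is a smooth affine variety $Y$ of dimension $d$ such that $\operatorname{AAut}(Y)$ is not dense in $\operatorname{Aut}^\circ(Y)$.*

(b) *There is a smooth affine variety $Y$ of dimension five such that, for every $N$, there is a surjective regular homomorphism $\operatorname{Aut}^\circ(Y)\to\mathbb G_a^N$ vanishing on $\operatorname{AAut}(Y)$.*

**Remarks.**

(i) We do not assert that $\Phi$ is a morphism of ind-varieties. The homomorphism $\mu$ in (2.6) is regular but is not such a morphism. If it were, its differential would vanish and it would be trivial [5, 7.4.7].

(ii) We do not know whether the kernel of $\Phi$ on $\operatorname{Aut}^\circ(X)$ equals the closure of $\operatorname{AAut}(X)$.

*Proof (of 4.1).* Let $X$ be the variety of §3. By (3.2a), we regard each automorphism $g$ as a polynomial map in $\xi$ with coefficients in $R$, congruent to the identity modulo $f$. Its Jacobian matrix $J_g(\xi)\in GL_2(R[\xi])$ is congruent to $1$ modulo $f$. Define
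$$\Phi(g)=\mu\big(J_g(0)\big).$$

We first show that $\Phi$ is a homomorphism. Let $g,h\in\operatorname{Aut}(X)$, and write $h(0)=fv$ with $v\in R^2$. The chain rule gives $J_{gh}(0)=J_g(fv)\,J_h(0)$. Applying (2.4) to
$$M(\tau)=J_g(\tau v)\,J_g(0)^{-1}$$
gives $\mu(J_g(fv))=\mu(J_g(0))$. Hence $\Phi(gh)=\Phi(g)+\Phi(h)$.

Next let $T\to\operatorname{Aut}(X)$, $t\mapsto g_t$, be a morphism from a smooth affine variety. The element $g^*\xi_i-\xi_i$ of $\mathcal O(T)\otimes\mathcal A[1/f]$ specializes into $fR[\xi]$ at every point of $T$. Since $T$ is reduced, it lies in $\mathcal O(T)\otimes fR[\xi]$. The same holds for the inverses. So the matrices $J_{g_t}(0)$ form an element of $GL_2(\mathcal O(T)\otimes A'\otimes E)$, and $t\mapsto\Phi(g_t)$ is a morphism. Thus $\Phi$ is regular.

By (3.2b), the family in (2.5a) defines a curve through the identity in $\operatorname{Aut}(X)$. On this curve $\Phi$ takes the values $\mu(M_t)$, which generate $H$. This proves (a).

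For (b), let $g$ lie in an affine algebraic group acting on $X$. This group acts locally finitely on $\mathcal A$ and fixes $R$. It therefore acts locally finitely on $\mathcal A[1/f]$ and on the stable subring $R[\xi]$. By the Jordan decomposition, we may assume that $g$ is semisimple or unipotent.

Suppose that $g$ is semisimple, and let $a\in R[\xi]$ be an eigenvector with eigenvalue $\varepsilon$. Write $a=f^ma'$ with $a'\notin fR[\xi]$. Then $\varepsilon a'=g^*a'\equiv a'\bmod f$, so $\varepsilon=1$. Hence $g$ acts trivially, and $\Phi(g)=0$.

Suppose that $g$ is unipotent. Then
$$D=\log g^*=\sum_{j\ge1}\frac{(-1)^{j+1}}{j}(g^*-1)^j$$
is a locally nilpotent $R$-derivation of $R[\xi]$ [4, 2.57]. By (3.2a), its image lies in $fR[\xi]$. So $D=fD'$ for a derivation $D'$, which is locally nilpotent because $D^j=f^jD'^j$.

Let $M(\tau)\in GL_2(R[\tau])$ be the Jacobian matrix of $\exp(\tau D')$ at $\xi=0$. Then $M(0)=1$ and $M(f)=J_g(0)$. By (2.4), $\Phi(g)=0$. ∎

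*Proof (of 4.2).* Take $X$ and $\Phi$ as above, with $H=\mathbb G_a$. Put $W=(\mathbb A^1\setminus\{0,1\})^{d-4}$ and $Y=X\times W$.

We claim that $\operatorname{Aut}^\circ(Y)$ preserves each fiber of $Y\to W$. Let $t\mapsto g_t$ be a curve through the identity, and let $w_j$ be a coordinate on $W$. A unit on a product of two affine varieties is a product of units on the factors ([12]; see also [6, 4.1]). Hence
$$g_t^*w_j=a(t)\,w_j,\qquad g_t^*(w_j-1)=b(t)\,(w_j-1).$$
Comparing these gives $a=b=1$, which proves the claim.

For $w\in W$, let $\Phi_w(g)=\Phi(g|_{X\times\{w\}})$. This is a regular homomorphism on $\operatorname{Aut}^\circ(Y)$. It vanishes on $\operatorname{AAut}(Y)$ by (4.1b), and it is surjective by (4.1a). This proves (a).

Now let $d=5$, and choose distinct points $w_1,\dots,w_N\in W$. By (2.5b) and (3.2b), there is a morphism $\gamma:\mathbb A^1\to\operatorname{Aut}(X)$ such that $\gamma(0)=1$ and $\Phi\circ\gamma$ is surjective. For a polynomial $\psi$, consider the automorphism
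$$(x,w)\longmapsto\big(\gamma(\psi(w))\,x,\ w\big).$$
Scaling $\psi$ joins it to the identity. Its image under $\Phi_{w_i}$ is $\Phi(\gamma(\psi(w_i)))$, and the values $\psi(w_i)$ can be prescribed freely. So $(\Phi_{w_1},\dots,\Phi_{w_N})$ is surjective, which proves (b). ∎

## 5. Abelian varieties and flexible hypersurfaces

We now consider varieties on which no rational function other than the constants is invariant under $\operatorname{Aut}^\circ(X)$. In place of the value of the Jacobian matrix along a section, we use its class in $K_1$. In place of (2.4), we use the rigidity of maps from a product to an abelian variety.

**Theorem 5.1.** *Let $H$ be an abelian variety. There exist a nonconstant polynomial $b\in k[z_1,\dots,z_m]$, with $m\geq2$, such that the hypersurface*
$$X=\{xy=b(z_1,\dots,z_m)\}\subset\mathbb A^{m+2}$$
*is smooth, and a surjective regular homomorphism $\Phi:\operatorname{Aut}^\circ(X)\to H$ which vanishes on $\operatorname{AAut}(X)$.*

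**Remarks.**

(i) By [7] over $\mathbb C$, and by [1] in general, the subgroup generated by the $\mathbb G_a$-actions on $X$ is $r$-transitive for every $r$. Nevertheless it is not dense in $\operatorname{Aut}^\circ(X)$.

(ii) For the elliptic curve $t^2=s^3+1$, the proof gives
$$X=\{xy+(t^2-s^3-1)w=1\}\times\mathbb A^5.$$

*Proof.* By (2.2), choose a curve for $H$ with $f=1$, so that $C'=C$. Embed $C$ as a closed subvariety of some $\mathbb A^l$, and let $b_1,\dots,b_r$ generate its ideal. Let $V=\mathbb A^1\times\mathbb A^l$, with first coordinate $x$, and identify $C$ with $\{0\}\times C$. Put
$$Y=\{xy+b_1w_1+\dots+b_rw_r=1\}\subset V\times\mathbb A^{r+1},\qquad X=Y\times\mathbb A^n,$$
where $n=\dim Y+1$. The projection $Y\to V\setminus C$ is a Zariski locally trivial bundle of affine spaces. So $X$ is smooth, and its equation has the required form.

*A homomorphism on $K_1$.* Let $T$ be a smooth affine variety. By homotopy invariance and localization [11, §7, 4.1 and 3.2], there are isomorphisms
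$$K_1(X\times T)\cong K_1(Y\times T)\cong K_1((V\setminus C)\times T)$$
and an exact sequence
$$K_1((V\setminus C)\times T)\xrightarrow{\ \partial\ }K_0(C\times T)\longrightarrow K_0(V\times T).$$
These are compatible with restriction to open subsets and to points of $T$. Indeed, the localization sequence for perfect complexes is functorial for pullback, and pushforward from $C\times T$ commutes with Tor-independent base change [15, 3.18 and 7.4].

Taking $T$ to be a point, define
$$\theta=\varphi_*\circ\det\circ\,\partial:K_1(X)\longrightarrow H.$$
By (2.3), for every $\alpha\in K_1(X\times T)$ the map $t\mapsto\theta(\alpha_t)$ is a morphism.

*Definition of $\Phi$.* Since $Y$ is a smooth affine hypersurface, $T_Y\oplus\mathcal O_Y$ is trivial. Fix a trivialization of $T_Y\oplus\mathcal O_Y^n$, and pull it back to a trivialization of $T_X$. The differential of $g\in\operatorname{Aut}(X)$ is then an invertible matrix $J_g$ over $\mathcal O(X)$, and
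$$J_{gh}=h^*(J_g)\,J_h.$$
For $g\in\operatorname{Aut}^\circ(X)$, put $\Phi(g)=\theta([J_g])$. This construction works over a parameter variety $T$, so $\Phi$ is a morphism along every smooth affine family.

Given $g,h\in\operatorname{Aut}^\circ(X)$, join them to the identity by smooth affine curves $T_1$ and $T_2$. Consider the morphism
$$T_1\times T_2\longrightarrow H,\qquad(t_1,t_2)\longmapsto\theta\big(h_{t_2}^*[J_{g_{t_1}}]\big)-\theta\big([J_{g_{t_1}}]\big).$$
It vanishes when $g_{t_1}=1$ and when $h_{t_2}=1$. A morphism from a product of two smooth varieties to an abelian variety which vanishes on a slice in each direction is zero [9, 3.4]. Hence $\theta(h^*[J_g])=\theta([J_g])$, and $\Phi$ is a homomorphism.

On a connected affine algebraic group, $\Phi$ induces a homomorphism of algebraic groups to an abelian variety. Any such homomorphism is zero. So $\Phi$ vanishes on $\operatorname{AAut}(X)$.

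*Surjectivity.* Let $T\subset C$ be a nonempty open set, let $\Delta\subset C\times T$ be the graph of the inclusion, and put
$$\beta=[\mathcal O(\Delta)]-[\mathcal O]\in K_0(C\times T).$$
The image of $\beta$ in $K_0(V\times T)$ has rank zero. Since $K_0(V\times\operatorname{Spec}k(T))=\mathbb Z$, this image vanishes after shrinking $T$. So $\beta=\partial\alpha$ for some $\alpha\in K_1(Y\times T)$.

The ring $\mathcal O(Y)\otimes k(T)$ is noetherian of dimension $n-1$. By Bass's stability theorem [2, Ch. V], every element of its $K_1$ is represented by an $n\times n$ matrix. Shrinking $T$ again, we have $\alpha=[M]$ with $M\in GL_n(\mathcal O(Y\times T))$. Fix $t_0\in T$, and define
$$g_t(\eta,v)=\big(\eta,\ M_t(\eta)M_{t_0}(\eta)^{-1}v\big)\qquad(\eta\in Y,\ v\in\mathbb A^n).$$
This is a curve through the identity in $\operatorname{Aut}(X)$.

With respect to the decomposition of $T_X$ into the pullback of $T_Y$ and $\mathcal O_X^n$, the differential of $g_t$ is block triangular, with diagonal blocks $1$ and $M_tM_{t_0}^{-1}$. Hence $[J_{g_t}]=\alpha_t-\alpha_{t_0}$ in $K_1(X)$, and
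$$\Phi(g_t)=\varphi(t)-\varphi(t_0).$$
By (G), these elements generate $H$. ∎

**Problem.** Is $\operatorname{AAut}(X)$ dense in $\operatorname{Aut}^\circ(X)$ when $\dim X\le3$, and in particular for the surfaces of [3]? Can the quotient of $\operatorname{Aut}^\circ(X)$ by the closure of $\operatorname{AAut}(X)$ be noncommutative?
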